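\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}
\title{A Relation for Ribbon Robinson-Schensted Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pietraho showed that the domino Robinson-Schensted algorithms of ranks $r$ and $r+1$ differ by moving through the extended cycles adjacent to the core. We extend this relation to ribbons of every length $k$, to insertion over an arbitrary partition, and to one cycle at a time. For $k\geq 3$, we determine exactly the sets of reflections of $k$-cores along which an insertion algorithm can satisfy the relation, and show that no family of bijections satisfies it along all of them. We also give a semistandard version.
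\end{abstract}
\maketitle

\section{Introduction}

The Robinson-Schensted algorithm has analogues that send $k$-colored permutations to same-shape pairs of standard $k$-ribbon tableaux with a prescribed $k$-core. The first is due to Stanton and White \cite{stanton}. Shimozono and White \cite{sw:ribbon} found one that carries the total color of a permutation to the spin of its tableaux. When $k=2$, the cores are the staircases $\delta_r$, and the algorithms $G_r$ of Garfinkle \cite{g1} and van Leeuwen \cite{vl:rs} have this color-to-spin property as well \cite{sw:domino,lam:growth}.

Pietraho \cite{p:relation} proved that $G_{r+1}=MMT\circ G_r$, where $MMT$ moves a tableau pair through all of its extended cycles adjacent to the core. He used this in \cite{p:classes} to study the equivalence classes that appear in the conjectures of \cite{bgil} on Kazhdan-Lusztig cells in type $B$. The theorem is confined to dominos and to staircases, and all the cycles have to be moved together.

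Our main result lifts these three restrictions. Call a set $I$ of residues modulo $k$ \emph{admissible} if $k=2$, or if no two of its elements differ by $1$. For each admissible $I$ we define an explicit color-to-spin insertion algorithm $G^I_\mu$ that starts from an arbitrary partition $\mu$. We prove that adding to $\mu$ one square with residue in $I$ changes $G^I_\mu(\sigma)$ by moving through exactly one extended cycle (Theorem \ref{thm:main}). When $k=2$ the algorithm is Garfinkle's and every square is allowed. Pietraho's theorem follows by adding the $r+1$ squares of $\delta_{r+1}/\delta_r$, and the finer relation characterizes Garfinkle's algorithm among those that preserve heights.

For $k\geq3$ one would like to allow every residue at once. We show that this is impossible and that admissibility is the exact condition. An insertion algorithm can satisfy the relation along a given set of reflections of cores if and only if each connected component of that set uses an admissible set of residues (Theorem \ref{thm:walls}). Even arbitrary bijections cannot satisfy it along all reflections, already for permutations of four letters (Theorem \ref{thm:braid}). Finally, we extend the relation to semistandard tableaux. For $k\geq3$ this last result proves the existence of a suitable local rule, but does not give it in closed form.

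We use Fomin's growth diagrams \cite{f:schensted,f:knuth}, which were applied to dominos in \cite{vl:rs}; Lam \cite{lam:growth} notes that they may start from any partition. Our insertion rule is a modification of the one in \cite{sw:ribbon}. Cycles in a ribbon tableau are a form of van Leeuwen's chains \cite{vl:edge}, and he showed in \cite{vl:bij} that moving an open chain of dominos commutes with coplactic operations. We draw cycles as oriented curves, in the manner of the diagrams that Brundan and Stroppel attach to bitableaux \cite{bs}. The new observation is that a suitable insertion rule never changes how the ends of these curves are connected.

\section{Definitions and Preliminaries}

\subsection{Ribbon Robinson-Schensted Algorithms}

Fix $k\geq2$. We represent a partition $\lambda$ by placing \emph{beads} at the integers $\lambda_j-j+1$, $j\geq1$. The residue classes modulo $k$ are the \emph{runners}. Adding a $k$-ribbon amounts to moving a bead from some $x$ to a vacant $x+k$. We call $x$ the \emph{position} of the ribbon. Its \emph{height}, one less than its number of rows, is the number of beads strictly between $x$ and $x+k$. Let $\Add(\lambda)$ and $\Rem(\lambda)$ be the sets of positions of the addable and removable ribbons. We refer to their elements as the \emph{ribbons of $\lambda$}, and write $\lambda+x$ and $\lambda-x$ for the results of adding and removing them. A \emph{core} is a partition with no removable ribbon, so that its beads fill an initial segment of each runner.

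A \emph{standard tableau over $\mu$} is a chain $T=(\mu=\lambda^0,\lambda^1,\dots,\lambda^n)$ in which each step adds a ribbon. The sum of the heights of these ribbons is $\hgt(T)$. Let $H_{k,n}$ be the set of permutations $\sigma_1\cdots\sigma_n$ in which each letter has a color in $\{0,\dots,k-1\}$.

\begin{definition}\label{def:rule}
An \emph{insertion rule} is a family of bijections
\[\phi_\lambda:\{\text{colors}\}\sqcup\Rem(\lambda)\longrightarrow\Add(\lambda).\]
A \emph{cell} for $\phi$ is a quadruple of partitions $(\mu;\lambda,\lambda';\nu)$, in which each of $\lambda,\lambda'$ is $\mu$ or $\mu$ with one ribbon added, of one of the following kinds. Only the last kind carries a color.
\begin{enumerate}
\item $\lambda=\mu$ and $\nu=\lambda'$, or $\lambda'=\mu$ and $\nu=\lambda$.
\item $\lambda=\mu+x$, $\lambda'=\mu+y$ with $x\neq y$, and $\nu=\mu+x+y$.
\item $\lambda=\lambda'=\mu+u$ and $\nu=\lambda+\phi_\lambda(u)$.
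\item $\lambda=\lambda'=\mu$, the cell has color $u$, and $\nu=\lambda+\phi_\lambda(u)$.
\end{enumerate}
\end{definition}

A \emph{growth diagram} is an array of partitions $\lambda(p,q)$, $0\leq p\leq m$, $0\leq q\leq n$, in which each quadruple
\[\big(\lambda(p-1,q-1);\ \lambda(p,q-1),\ \lambda(p-1,q);\ \lambda(p,q)\big)\]
is a cell, called the cell $(p,q)$. Its \emph{lower} and \emph{upper boundaries} are read along the sides of the rectangle from $(m,0)$ to $(0,n)$, through $(0,0)$ and $(m,n)$ respectively.

Given $\sigma\in H_{k,n}$ and a partition $\mu$, there is a unique growth diagram with constant lower boundary $\mu$ whose colored cells are the $(p,\sigma_p)$, with the colors of $\sigma$. Its left tableau is $T=(\lambda(n,q))_q$, its right tableau is $S=(\lambda(p,n))_p$, and we set $G_\mu(\sigma)=(T,S)$. A cell is determined by $\lambda,\lambda'$ and $\nu$. Hence $G_\mu$ is injective, and when $\mu$ is a core it is a bijection onto the same-shape pairs of standard tableaux over $\mu$ with $n$ ribbons \cite{f:schensted}.

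We say that $\phi$ \emph{preserves heights} if $\phi_\lambda(u)$ has the height of $u$, a color $h$ having height $h$. In that case $G_\mu$ is \emph{color-to-spin}: $\hgt(T)+\hgt(S)$ is twice the sum of the colors of $\sigma$. This follows by adding up over the cells. In a cell of kind (2) with $x<y<x+k$, adding $y$ lowers the height of $x$ by one and adding $x$ raises that of $y$ by one; the other cells are immediate.

We next recall an observation from \cite{sw:ribbon}. Let $N(x)$ count the beads of $\lambda$ among $x,\dots,x+k-1$. From $x$ to $x+1$, this function falls from $h+1$ to $h$ if $x$ is addable of height $h$, rises from $h$ to $h+1$ if $x$ is removable of height $h$, and is otherwise constant. It equals $k$ far to the left and $0$ far to the right. Thus the ribbons of each height $h\in\{0,\dots,k-1\}$, listed from left to right, are alternately addable and removable, and the first and last are addable.

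For a residue $i$, an \emph{$i$-site} is a pair $[x]=\{x,x+1\}$ with $x\equiv i \pmod k$. It is an \emph{$i$-twin} of $\lambda$ if one of its elements lies in $\Add(\lambda)$ and the other in $\Rem(\lambda)$. The two members of a twin have the same height and are consecutive in their list. If $I$ is admissible, the twins with residues in $I$ are disjoint. For $k\geq3$ the sites themselves are disjoint, and for $k=2$ the positions $x$ and $x+2$ cannot be both addable or both removable.

\begin{definition}
Let $I$ be admissible. The rule $\phi^I_\lambda$ sends the removable member of each $i$-twin, $i\in I$, to its addable member. After these twins are deleted, the ribbons of height $h$ form a list $a_0<r_1<a_1<\dots<r_m<a_m$, with the $a_j$ addable and the $r_j$ removable.
\begin{enumerate}
\item If $h=0$, send the color $0$ to $a_m$ and $r_j$ to $a_{j-1}$.
\item If $h>0$, send the color $h$ to $a_0$ and $r_j$ to $a_j$.
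\end{enumerate}
This rule preserves heights. We write $G^I_\mu$ for the resulting maps.
\end{definition}

Suppose $k=2$. The addable member of a twin is on the left if the height is $0$, and on the right if it is $1$. So the twins are matched just as (1) and (2) would match them, and $\phi^I$ does not depend on $I$. It places a new horizontal domino in the first row and bumps a horizontal domino to the next row, and it treats vertical dominos and columns in the same way. These are the growth rules for Garfinkle's algorithm \cite{vl:rs}, \cite[Section 3.1]{lam:growth}. Hence $G^I_{\delta_r}=G_r$.

\subsection{Cycles}\label{sec:cycles}

Fix a residue $i$. An \emph{$i$-corner} of $\lambda$ is an $i$-site $[x]$ that holds exactly one bead. Its \emph{sign} is $+$ if the bead is at $x$ and $-$ otherwise. We identify it with the addable, respectively removable, square of $\lambda$ of content $x$. To \emph{switch} a site is to exchange the contents of its two positions. This adds or removes the square if the site is a corner, and does nothing otherwise.

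Let $s_i\lambda$ be the result of switching all $i$-sites. If $\kappa$ is a core, then so is $s_i\kappa$, and all the $i$-corners of $\kappa$ have the same sign. A pair of distinct cores $\{\kappa,s_i\kappa\}$ is a \emph{wall of residue $i$}.

A \emph{walk} is a sequence of partitions $W=(\lambda^0,\dots,\lambda^N)$, $N\geq1$, in which each step adds a ribbon, removes a ribbon, or is stationary. Let $\hgt(W)$ be the sum of the heights of all the ribbons added or removed. A ribbon whose position lies in the $i$-site $[x]$ \emph{involves} the sites $[x]$ and $[x+k]$; a ribbon on another runner involves no $i$-site. The number of beads in an involved site changes by one, so the site is a corner either just before the step or just after it, but not both.

\begin{definition}
The \emph{$i$-graph} of $W$ has a vertex for each time $t$ and each $i$-corner of $\lambda^t$. If the step from $t-1$ to $t$ involves two sites, their two vertices at these times are joined by an \emph{active} edge. Every other corner of $\lambda^{t-1}$ is joined to the same site of $\lambda^t$ by a \emph{vertical} edge. The components of this graph are the \emph{$i$-cycles} of $W$.
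\end{definition}

The graph depends only on the numbers of beads in the $i$-sites. Vertices at times $0$ and $N$ have degree one and the others have degree two. A cycle is therefore a path, which we call \emph{open}, or a circuit, which we call \emph{closed}. The open cycles pair off the vertices at times $0$ and $N$. This is the \emph{$i$-pairing} of $W$.

To \emph{move through} a cycle $\gamma$, switch the corner at each of its vertices. The result $MT(W,\gamma)$ is a walk with the same $i$-graph. Indeed, if the active edge of a step lies on $\gamma$, then both involved sites are in effect switched at both times, and the position of the ribbon is replaced by the other element of its site. All other steps keep their positions. Moves through different $i$-cycles commute.

We regard a same-shape pair $(T,S)$ as the walk that ascends along $T$ and descends along $S$, and call its cycles \emph{extended cycles}. Let $MMT_i(T,S)$ be the result of moving through all the open extended $i$-cycles. The map $MMT_i$ is an involution that takes pairs over $\mu$ to pairs over $s_i\mu$. We check in Section \ref{sec:dominos} that for dominos these notions agree with those used in \cite{p:relation}.

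\section{A Ribbon Tableau Correspondence}

\subsection{Main Theorems}

\begin{theorem}\label{thm:main}
Let $I$ be admissible and $i\in I$. Let $\mu$ be any partition, and let $\mu'$ be obtained from it by adding or removing an $i$-corner $\beta$. For every $\sigma\in H_{k,n}$, the extended $i$-cycle $\gamma$ of $G^I_\mu(\sigma)$ that has an end at $\beta$ in the left tableau has its other end at $\beta$ in the right tableau, and
\[G^I_{\mu'}(\sigma)=MT\big(G^I_\mu(\sigma),\gamma\big).\]
Consequently, $G^I_{s_i\mu}=MMT_i\circ G^I_\mu$.
\end{theorem}

The next two theorems show that the hypothesis on $I$ cannot be weakened, even if only cores are considered. Say that a family of maps $G_\kappa$ \emph{satisfies the relation} at the wall $\{\kappa,s_i\kappa\}$ if $G_{s_i\kappa}=MMT_i\circ G_\kappa$. We view a set of walls as a graph on the set of cores.

\begin{theorem}\label{thm:walls}
Let $k\geq3$ and let $E$ be a set of walls. There is an insertion rule that satisfies the relation at every wall of $E$, for all $n$, if and only if the residues occurring in each connected component of $E$ form an admissible set.
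\end{theorem}

\begin{theorem}\label{thm:braid}
Let $k\geq3$, let $\mathcal O$ be an orbit of six cores under $\langle s_i,s_{i+1}\rangle$, and let $n$ be sufficiently large. For each $\kappa\in\mathcal O$, let $G_\kappa$ be any bijection from $H_{k,n}$ to the same-shape pairs over $\kappa$ with $n$ ribbons.
\begin{enumerate}
\item The relation fails at some wall $\{\kappa,s_j\kappa\}\subset\mathcal O$ with $j\in\{i,i+1\}$.
\item If the $G_\kappa$ are color-to-spin, then for some such wall and some $\sigma$, the pair $G_{s_j\kappa}(\sigma)$ is not obtained from $G_\kappa(\sigma)$ by moving through any set of extended $j$-cycles.
\end{enumerate}
For $i=1$ and the orbit of the core $(1^{k-2})$, this holds for all $n\geq4$.
\end{theorem}

Theorem \ref{thm:main} will be deduced from a statement about one cell. The \emph{lower} and \emph{upper walks} of a cell $(\mu;\lambda,\lambda';\nu)$ are $(\lambda,\mu,\lambda')$ and $(\lambda,\nu,\lambda')$.

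\begin{lemma}\label{lem:main}
Let $I$ be admissible and $i\in I$. The lower and upper walks of a cell for $\phi^I$ have the same $i$-pairing. Moving them through open $i$-cycles with the same ends yields the walks of another cell for $\phi^I$, with the same color or lack of one.
\end{lemma}

\begin{example}
Let $k=3$ and $I=\{0\}$. The ribbons of height $1$ of the partition $(3,2,1)$ are $-3,-2,-1,0,1$, and its $0$-twins are $[-3]$ and $[0]$. So $-2$ is bumped to $-3$, the ribbon $0$ is bumped to $1$, and the color $1$ is inserted at $-1$. If $\sigma=2\,1\,3$ with colors $2,0,1$, then $G^I_\emptyset(\sigma)$ is the walk
\[\emptyset,\ (3),\ (3,2,1),\ (3,3,3),\ (3,2,1),\ (1^3),\ \emptyset.\]
It has a single $0$-cycle. Moving through it gives
\[(1),\ (4),\ (4,1^3),\ (4,3,2,1),\ (4,1^3),\ (1^4),\ (1),\]
which is $G^I_{(1)}(\sigma)$.
\end{example}

\subsection{Technical Lemmas}

In this section and the next, sites, corners and cycles all have residue $i$. A \emph{turn} is an active edge whose two vertices belong to the same time. A \emph{source} of a walk is a positive corner at time $0$ or a negative corner at time $N$. The other corners at these two times are \emph{sinks}.

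\begin{lemma}\label{lem:planar}
Let $W$ be a walk.
\begin{enumerate}
\item The vertices of an edge have opposite signs if it is a turn, and equal signs otherwise. Moving through a cycle changes the height of a step only if its active edge is a turn of that cycle.
\item Each open cycle joins a source to a sink. The pairing is noncrossing when the corners at time $0$ are listed from left to right, followed by those at time $N$ from right to left.
\item Moving through a cycle changes $\hgt(W)$ by $\pm2$ if it is closed, and by $0$ if it joins time $0$ to time $N$. If both its ends belong to the same time, the change is $1$ when the left end is positive and $-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A ribbon that involves no site passes over whole sites only, so its height is unaffected by switching. Consider a step that involves $[x]$ and $[x+k]$. Of the runners $i$ and $i+1$, one carries the moving bead and the other is idle. Let $\epsilon,\epsilon'\in\{0,1\}$ count the beads of the idle runner in $[x]$ and $[x+k]$, and let $H$ count the beads strictly between the two sites. The height is $H+\epsilon$ if the position is $x$, and $H+\epsilon'$ if it is $x+1$.

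If $\epsilon=\epsilon'$, the two corners occur at different times and have their beads on the same runner, and the height is the same for both positions. If $\epsilon\neq\epsilon'$, they occur at the same time and have their beads on different runners. The height is then $H+1$ if their signs, from left to right, are $(-,+)$, and $H$ if they are $(+,-)$. This proves (1).

Place the corner $[x]$ of $\lambda^t$ at the point $(x,t)$. Draw the edges of each step within its horizontal strip, with vertical tangents at the vertices. An active edge joins consecutive sites, so the cycles become disjoint simple curves. By (1), they can be oriented upward at positive vertices and downward at negative ones. This proves (2).

A turn with signs $(-,+)$ is a counterclockwise half-turn, and one with signs $(+,-)$ is clockwise. Hence the change in $\hgt(W)$ is the number of clockwise turns of the cycle less the number of counterclockwise ones. The theorem of turning tangents now gives (3).
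\end{proof}

The site $[x]$ is a twin of $\lambda$ exactly when $[x]$ and $[x+k]$ are corners of opposite signs. If they are corners of equal signs, $[x]$ contains no ribbon of $\lambda$. So a ribbon $y$ of $\lambda$ that is not in an $i$-twin involves at most one corner of $\lambda$. We call such a ribbon \emph{ordinary}.

\begin{lemma}\label{lem:ordinary}
Let $\tilde\lambda$ be obtained from $\lambda$ by switching a corner $[z]$. For an ordinary ribbon $y$ of $\lambda$, let $\tilde y$ be the other element of the site of $y$ if $y$ involves $[z]$, and let $\tilde y=y$ otherwise.
\begin{enumerate}
\item The walk $(\lambda,\lambda\pm y,\lambda)$ pairs each corner of $\lambda$ with its other copy. Moving through the cycle with ends at $[z]$ gives $(\tilde\lambda,\tilde\lambda\pm\tilde y,\tilde\lambda)$.
\item The map $y\mapsto\tilde y$ is a bijection between the ordinary ribbons of $\lambda$ and those of $\tilde\lambda$. It preserves order, height, and the property of being addable.
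\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ involves no corner of $\lambda$, then the active edges, if any, form a closed cycle. If it involves one, they join the two copies of that corner by way of the other involved site. All remaining edges are vertical, and (1) follows.

For (2), the switch affects neither the existence nor the height of a ribbon, unless its position lies in a site $[x]$ with $z\in\{x,x+k\}$. If $[x]$ and $[x+k]$ are both corners, then $[x]$ contains no ordinary ribbon of either partition. Otherwise, exactly one runner differs between these two sites, so $[x]$ contains exactly one ribbon $y$ of $\lambda$, and exactly one ribbon $\tilde y$ of $\tilde\lambda$. By (1) they are both addable or both removable. Their active edges are not turns, so their heights agree by Lemma \ref{lem:planar}. Order is preserved because $y$ stays within a site that contains no other ribbon.
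\end{proof}

\subsection{Ribbon Insertion and Moving Through}

\begin{proof}[Proof of Lemma \ref{lem:main}]
The two walks of a cell of kind (1) differ only in the placement of a stationary step, and there is nothing to prove. Three cases remain.

Case A. The cell is of kind (2), and $x$ and $y$ do not lie in one site. Suppose first that no site is involved in both ribbons. Each ribbon that involves two sites then gives one open cycle supported on them, with the same ends in both walks.

Suppose instead that a site is shared, say $x\in[z]$ and $y\in[z+k]$. In $\mu$, the site $[z+k]$ contains the bead $y$ and the vacancy $x+k$. It is therefore a corner of $\mu$ and $\nu$, full in $\lambda$, and empty in $\lambda'$. In both walks, the two active edges meet at this corner and form an open cycle from $[z]$ to $[z+2k]$. Each of these two sites is a corner of exactly one of $\lambda,\lambda'$, so the ends agree.

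In either situation all other cycles are vertical. Moving through a cycle switches the one, two or three sites that support it in all four partitions. The result is again a cell of kind (2).

Case B. The cell is of kind (2) with $\{x,y\}$ a site $[z]$, or of kind (3) with $u$ in an $i$-twin $[z]$. By the definition of $\phi^I$, such cells are described as follows. In $\mu$, the site $[z]$ is full and $[z+k]$ is empty; $\nu$ is obtained by adding both ribbons $z$ and $z+1$; and each of $\lambda,\lambda'$ is obtained by adding either one of them. All four choices of $(\lambda,\lambda')$ give cells.

In both walks, a turn joins the corners $[z]$ and $[z+k]$ of $\lambda$, another joins those of $\lambda'$, and all other cycles are vertical. Moving through a turn changes the choice of $\lambda$ or of $\lambda'$ and fixes $\mu$ and $\nu$. Moving through a vertical cycle switches an uninvolved site in all four partitions. Both operations give a cell of the same description.

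Case C. The cell is of kind (4), or of kind (3) with $u$ ordinary. Then $v=\phi^I_\lambda(u)$ is ordinary. By Lemma \ref{lem:ordinary}(1), both walks pair each corner with its copy, and it remains to show that $\phi^I_{\tilde\lambda}(\tilde u)=\tilde v$, where $\tilde u=u$ for a color.

When $k=2$ the rule is independent of $I$, so we may assume $I=\{i\}$. Then, for every $k$, the twins with residues in $I\setminus\{i\}$ lie off the runners $i$ and $i+1$, and are the same for $\lambda$ and $\tilde\lambda$. By Lemma \ref{lem:ordinary}(2), the map $y\mapsto\tilde y$ carries each list $a_0<r_1<\dots<a_m$ for $\lambda$ to the corresponding list for $\tilde\lambda$. Hence it commutes with the rule.
\end{proof}

We obtain a statement about arbitrary growth diagrams, which covers skew insertion as well.

\begin{proposition}\label{prop:growth}
Let $I$ be admissible and $i\in I$. The lower and upper boundaries of a growth diagram for $\phi^I$ have the same $i$-pairing. Moving them through open $i$-cycles with the same ends yields the boundaries of a growth diagram with the same colors in the same cells.
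\end{proposition}

\begin{proof}
Deform the lower boundary into the upper one, across one cell at a time. Two consecutive walks $W$ and $W'$ in this process differ only in that the lower walk of a cell is replaced by its upper walk. These two pieces have the same pairing. Hence the open cycles $\gamma$ of $W$ and $\gamma'$ of $W'$ that start at a given end have the same vertices at all times but the middle time of the piece. In particular they have the same other end.

Moreover, $\gamma$ and $\gamma'$ meet the two pieces in unions of open cycles of those pieces, with the same ends. Apply Lemma \ref{lem:main} to these in succession. It shows that $MT(W,\gamma)$ and $MT(W',\gamma')$ again differ across one cell, with its color unchanged. The moved walks thus fit together into the required growth diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply the proposition to the growth diagram of $\sigma$ over $\mu$. Its lower boundary is constant, so it pairs the two copies of $\beta$, and moving through that cycle gives the constant walk at $\mu'$. Its upper boundary is $G^I_\mu(\sigma)$. The last assertion follows by treating all the $i$-corners of $\mu$ in turn.
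\end{proof}

\subsection{Adjacent Residues}

We first show that the relation forces certain twins to be matched. Let $\phi$ be any insertion rule that satisfies the relation at a wall $\{\kappa,s_j\kappa\}$ for all $n$, and compare the growth diagrams of one colored permutation over $\kappa$ and over $s_j\kappa$. In a subrectangle $[0,p]\times[0,q]$, rows and columns without a colored cell contribute only stationary steps. Deleting them leaves the diagram of a smaller colored permutation. Therefore:
\begin{quote}
$(*)$ The upper boundaries of $[0,p]\times[0,q]$ in the two diagrams differ by moving through all open $j$-cycles.
\end{quote}

Let $\lambda$ have core $\kappa$, let $u\in\Rem(\lambda)$, and put $v=\phi_\lambda(u)$. Take standard tableaux $A,A'$ of shape $\lambda$ over $\kappa$, and extend both by the ribbon $v$. The pair $(A+v,A'+v)$ equals $G_\kappa(\sigma)$ for some $\sigma\in H_{k,n}$, and the cell $(n,n)$ of its diagram is $(\lambda-u;\lambda,\lambda;\lambda+v)$. Let $\tilde\lambda$ be the partition at $(n,n-1)$ in the diagram of $\sigma$ over $s_j\kappa$.

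If $A=A'$, then by symmetry $\tilde\lambda$ also stands at $(n-1,n)$. By $(*)$, corresponding partitions of the two diagrams differ only by switching $j$-sites. So the last cell of the second diagram is also of kind (3), and we conclude:
\begin{quote}
$(**)$ If $A=A'$, then $\phi_{\tilde\lambda}(\tilde u)=\tilde v$, where $\tilde u$ equals $u$ or shares a $j$-site with it, and likewise for $\tilde v$ and $v$.
\end{quote}

\begin{lemma}\label{lem:forced}
Suppose $\phi$ satisfies the relation at $\{\kappa,s_j\kappa\}$ for all $n$. Let $[y]$ be a $j$-site to the right of all beads of $\kappa$ and $s_j\kappa$. Let $\lambda$ have core $\kappa$, and suppose that on the runners $j$ and $j+1$ it is obtained from $\kappa$ by moving the last bead of one runner to $[y]$ and the last bead of the other to $[y+k]$. Then $\phi_\lambda$ sends the removable member of the twin $[y]$ to its addable member.
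\end{lemma}

\begin{proof}
Let $\epsilon$ be the sign of the $j$-corners of $\kappa$. Apart from $[y]$ and $[y+k]$, the $j$-corners of $\lambda$ have sign $\epsilon$ and lie weakly to the left of $[y-2k]$. So $[y]$ is the only $j$-twin. Let $u$ be its removable member, and suppose that $v=\phi_\lambda(u)$ is not in $[y]$. Then $v$ is ordinary for the residue $j$.

Choose $A$ with last ribbon $u$. The upper boundary of $[0,n]\times[0,n-1]$ contains the steps $(\lambda-u,\lambda,\lambda-u)$, in which the corners $[y]$ and $[y+k]$ of $\lambda$ form a closed cycle. By $(*)$, these two corners are not switched in $\tilde\lambda$, whatever $A'$ is.

Suppose that $[y+k]$ has sign $\epsilon$. Its bead comes from the rightmost $j$-corner of $\kappa$. Let $A'$ move this bead all the way before moving any other. The later steps do not involve $[y+k]$, so in $A'$ the corner $[y+k]$ of $\lambda$ is connected to a corner of $\kappa$. By Lemma \ref{lem:ordinary}(1), both copies of this corner of $\lambda$ lie on an open extended cycle of $(A+v,A'+v)$. It is therefore switched in $\tilde\lambda$, a contradiction.

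Suppose that $[y+k]$ has sign $-\epsilon$, and take $A'=A$. In $A$, the corners $[y]$ and $[y+k]$ of $\lambda$ are joined to each other. Its remaining corners have equal signs, so by Lemma \ref{lem:planar}(2) they are all joined to corners of $\kappa$, and they are all switched in $\tilde\lambda$. Thus $\tilde\lambda$ satisfies the hypothesis of the lemma for the core $s_j\kappa$, whose corners have sign $-\epsilon$. By $(**)$ it violates the conclusion. This contradicts the previous paragraph.
\end{proof}

The two ways of placing the beads in Lemma \ref{lem:forced} force bumps in opposite directions. So a rule that always bumps in one direction, such as that of \cite{sw:ribbon}, satisfies the relation at no wall.

\begin{proof}[Proof of Theorem \ref{thm:walls}]
The map $G_\kappa$ uses the rule only at partitions with core $\kappa$. If each component has an admissible set of residues $I$, use $\phi^I$ at the partitions whose cores lie in that component, and apply Theorem \ref{thm:main}.

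Conversely, suppose that $\phi$ satisfies the relation on $E$ and that some component contains two walls with adjacent residues. Choose such walls, of residues $i$ and $i+1$, so that a path $\kappa_0,\dots,\kappa_l$ in $E$ from a core of the first to a core of the second is as short as possible; $l=0$ is allowed. By minimality, no wall of this path has residue $i-1$, $i$, $i+1$ or $i+2$. So the runners exchanged along the path are distinct from the runners $i,i+1,i+2$.

Take a large $x\equiv i$. Form $\lambda_t$ from $\kappa_t$ by moving the last beads of the runners $i,i+1,i+2$ to $x+k$, $x+1$, $x+k+2$ respectively. Then $x$ and $x+2$ are removable and $x+1$ is addable. Lemma \ref{lem:forced}, applied at the two chosen walls, gives
\[\phi_{\lambda_0}(x)=x+1,\qquad \phi_{\lambda_l}(x+2)=x+1.\]
Suppose $\phi_{\lambda_t}(x)=x+1$ and $\kappa_{t+1}=s_j\kappa_t$. Apply $(**)$ with $\lambda=\lambda_t$ and $u=x$. No step of $A+v$ uses the runners $j$ or $j+1$, so all $j$-cycles are vertical and open, and $\tilde\lambda=s_j\lambda_t=\lambda_{t+1}$. Hence $\phi_{\lambda_{t+1}}(x)=x+1$. By induction $\phi_{\lambda_l}(x)=\phi_{\lambda_l}(x+2)$, which is impossible for a bijection.
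\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
We show that $MMT_i$ and $MMT_{i+1}$ violate the braid relation. Group the positions on the runners $i,i+1,i+2$ into consecutively numbered \emph{blocks} $\{x,x+1,x+2\}$, $x\equiv i$. The group $\langle s_i,s_{i+1}\rangle$ permutes the three runners. Since the orbit has six elements, their last beads lie in distinct blocks. Name the runners $a,b,c$ and number the blocks so that these are the blocks $1-d$, $1$, $1+e$ respectively, with $d,e\geq1$. The cores of $\mathcal O$ correspond to the six orders of $a,b,c$ within a block. Let $n\geq d+e+2$. For $i=1$ and the core $(1^{k-2})$, the last beads are $3-2k$, $2-k$ and $1$, so that $d=e=1$.

For $\kappa\in\mathcal O$, consider the standard tableaux over $\kappa$ whose $n$ steps advance a bead from the following blocks, in this order:
\[\underbrace{1-d,\dots,-1}_{d-1},\qquad\underbrace{1+e,\dots,3}_{e-1},\qquad 1,\,0,\,2,\,1,\qquad e+2,\,e+3,\,\dots.\]
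The first group is increasing and the second is decreasing. Their steps must use the runners $a$ and $c$ respectively. Afterwards, the blocks $0,1,2,3$ hold beads on the runners $\{a,b,c\}$, $\{b,c\}$, $\{c\}$, $\emptyset$. The runners used by the next four steps therefore form one of the words
\[baba,\qquad baca,\qquad bacc,\qquad bbbb,\qquad bbcc.\]
The remaining steps advance a bead that is alone in its block, and are forced. So there are five tableaux. Their shapes are distinct, as they differ in the blocks $0,1,2$.

Let $T$ be one of them and let $j\in\{i,i+1\}$. Those among the five that agree with $T$ off the runners $j,j+1$ have the same $j$-graph as $T$. By Lemma \ref{lem:planar}(1), they are exactly the tableaux obtained from $T$ by moving through a set of $j$-cycles that avoid time $0$. They are found by comparing the places of the third runner in the five words. The classes with more than one element are as follows.
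\[
\begin{array}{c|l}
\text{runners } j,\ j+1&\text{classes}\\ \hline
\{a,b\}&\{baba,bbbb\},\quad\{bacc,bbcc\}\\
\{a,c\}&\{baca,bacc\}\\
\{b,c\}&\{baba,baca\},\quad\{bbbb,bbcc\}
\end{array}
\]
Thus $T$ has at most one cycle that avoids time $0$. Such a cycle changes the shape, so it doubles to a single closed extended cycle of $(T,T)$. The corners of $\kappa$ have equal signs, so all other cycles of $T$ run from time $0$ to time $n$. They double to open extended cycles from time $0$ to time $2n$.

Moving through all cycles exchanges the two runners together with their names, and preserves the word. Hence $MMT_j(T,T)=(T',T')$, where the word of $T'$ is the other word in the class of $T$ if there is one, and the word of $T$ otherwise.

There are two routes from the order $abc$ to the order $cba$. Starting from the word $baca$, they give
\begin{align*}
baca&\xrightarrow{\{a,b\}}baca\xrightarrow{\{a,c\}}bacc\xrightarrow{\{b,c\}}bacc,\\
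baca&\xrightarrow{\{b,c\}}baba\xrightarrow{\{a,c\}}baba\xrightarrow{\{a,b\}}bbbb.
\end{align*}
The initial pair is $G_\kappa(\sigma)$ for some $\sigma$, and the two final pairs differ. This proves (1).

For (2), a set of extended cycles that takes one of these pairs $(T,T)$ to a pair over $s_j\kappa$ must contain all the open ones. By Lemma \ref{lem:planar}(3), these preserve the total height, while the one possible closed cycle changes it. So the only such move that is compatible with color-to-spin maps is $MMT_j$, and the same contradiction results.
\end{proof}

\subsection{Semistandard Tableaux}

We call $\lambda/\mu$ a \emph{horizontal strip} if $\lambda$ is obtained from $\mu$ by adding ribbons with strictly increasing positions, and write $|\lambda/\mu|$ for their number. A \emph{semistandard tableau} is a chain of horizontal strips. We regard it as a walk by adding the ribbons of each strip in this order, an empty strip giving a stationary step.

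Moving through an open cycle preserves horizontal strips. Indeed, a position can change only within its site. If a strip uses both positions of a site, then it does so in consecutive steps whose active edges form a closed cycle, and neither position changes.

For $k=2$, the correspondence $K_r$ of \cite{sw:domino,lam:growth} sends a colored biword $w$ to the semistandard pair that has the weights of $w$ and whose standardization is $G_r(w^{st})$. Here $w^{st}$ is a signed permutation that does not depend on $r$ \cite[Section 2]{lam:growth}. So Theorem \ref{thm:main} gives $K_{r+1}=MMT_r\circ K_r$. For $k\geq3$, insertion is not compatible with standardization \cite{vl:spin}, and another argument is needed.

Fix $\lambda$ and $\lambda'$. A \emph{lower datum} is a pair $(\mu,m)$, where $\lambda/\mu$ and $\lambda'/\mu$ are horizontal strips and $m=(m_0,\dots,m_{k-1})\in\mathbb N^k$. An \emph{upper datum} is a partition $\nu$ such that $\nu/\lambda$ and $\nu/\lambda'$ are horizontal strips. Each datum determines a walk $W$ from $\lambda$ to $\lambda'$, through $\mu$ or $\nu$. Their respective \emph{weights} are
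\[X^{|\lambda'/\mu|}Y^{|\lambda/\mu|}q^{\hgt(W)}\prod_{h}(q^{2h}XY)^{m_h}
\qquad\text{and}\qquad X^{|\nu/\lambda|}Y^{|\nu/\lambda'|}q^{\hgt(W)}.\]
We use the following known result: \emph{for all $\lambda,\lambda'$, there are equally many lower and upper data of each weight.} This form of the commutation relation of \cite{kms} is proved in \cite{vl:spin} and in \cite[Section 5]{lam:ribbon}.

A \emph{Knuth rule} is a choice, for all $\lambda,\lambda'$, of a weight-preserving bijection from lower to upper data. Its cells are the quadruples $(\mu;\lambda,\lambda';\nu)$, with color $m$, for which $(\mu,m)$ is sent to $\nu$. Growth diagrams with constant lower boundary $\mu$ then define a color-to-spin injection $K_\mu$ from matrices with entries in $\mathbb N^k$ to same-shape pairs of semistandard tableaux over $\mu$. It is a bijection when $\mu$ is a core \cite{f:knuth,vl:spin}.

\begin{theorem}\label{thm:knuth}
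Let $k\geq3$ and let $I$ be admissible. There is a Knuth rule whose maps $K_\mu$ satisfy all the conclusions of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
It is enough to find a rule for which Lemma \ref{lem:main} holds, since the proof of Proposition \ref{prop:growth} uses nothing else. Define the \emph{type} of a datum to be the family $\pi=(\pi_i)_{i\in I}$ of the pairings of its walk. By Lemma \ref{lem:planar}(2), we need only consider triples $(\lambda,\lambda',\pi)$ in which each $\pi_i$ is noncrossing and joins sources to sinks. Number the $i$-corners as in that lemma, and call the triple \emph{normal} if each source precedes its sink.

Switching both ends of a pair of $\pi_i$ gives another triple, with that source and sink interchanged. Moving through the corresponding cycle is a bijection between the data of type $\pi$ for the two triples. It does not affect the other pairings, because distinct residues in $I$ use disjoint runners. By Lemma \ref{lem:planar}(3), it multiplies the weights of all these data, lower and upper, by the same power of $q$. These moves commute, and each triple is carried to a normal one by a unique set of them.

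We claim that there are equally many lower and upper data of each type and weight. The argument is the usual triangularity of Temperley-Lieb diagrams. Fix the numbers of corners, let $\ell(\pi)$ be the sum of $|s-t|$ over all pairs $\{s,t\}$ of all the $\pi_i$, and use descending induction on $\ell(\pi)$. By the previous paragraph we may assume that $(\lambda,\lambda',\pi)$ is normal. Then $\ell(\pi)$ is the sum of the indices of the sinks less the sum of the indices of the sources.

Any type $\pi'$ that occurs for $(\lambda,\lambda')$ therefore has $\ell(\pi')\geq\ell(\pi)$, with equality only if it is also normal. A noncrossing pairing is determined by the set of its first elements, so equality forces $\pi'=\pi$. By induction the claim holds for all the other types, and subtracting them from the total count proves it for $\pi$.

Now choose a weight-preserving bijection from lower to upper data of type $\pi$ for each normal triple, and carry it to the other triples by moving through cycles. The resulting rule satisfies Lemma \ref{lem:main} by construction.
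\end{proof}

\subsection{Restriction to Dominos}\label{sec:dominos}

Let $k=2$ and $i\equiv r$, so that $s_i\delta_r=\delta_{r+1}$, and let $T=(\lambda^t)$ be a standard tableau over $\delta_r$. We recall Garfinkle's definition of cycles \cite{g1,p:relation}. Squares of content congruent to $r$ are \emph{variable} and the others are \emph{fixed}. Let the domino $D(t)=\lambda^t/\lambda^{t-1}$ have its fixed square in row $p$ and column $q$. Up to transposition, its variable square is $(p,q-1)$ or $(p+1,q)$. The domino $D'(t)$ has the same fixed square. Its variable square is $(p,q+1)$ if $p=1$ or $(p-1,q+1)\in\lambda^t$, and is $(p-1,q)$ otherwise. Garfinkle's cycles are the classes of labels generated by the relation $D(l)\cap D'(m)\neq\emptyset$, and moving through replaces each $D(t)$ by $D'(t)$.

In their respective cases, $(p,q-1)$ is addable to $\lambda^{t-1}$, $(p+1,q)$ is removable from $\lambda^t$, $(p,q+1)$ is addable to $\lambda^t$, and $(p-1,q)$ is removable from $\lambda^{t-1}$. So the active edge of step $t$ joins the variable squares of $D(t)$ and $D'(t)$, and switching its vertices replaces $D(t)$ by $D'(t)$. No square is addable at one time and removable at another, because it enters the tableau together with a neighbor. The occurrences of a square as a corner therefore form a single vertical path. Hence the active edges of two steps $l\neq m$ are consecutive on an $i$-cycle exactly when $D(l)$ meets $D'(m)$ or $D'(l)$ meets $D(m)$.

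Thus the $i$-cycles of $T$ are Garfinkle's cycles, together with a vertical cycle for each square of $\delta_{r+1}$ outside the shape of $T$. Joining the cycles of $T$ and $S$ at the corners of their common shape gives her extended cycles \cite{g2}, and those that are open in our sense are the ones through $\delta_{r+1}/\delta_r$. So $MMT_i$ is the map $MMT$ of \cite{p:relation}, and Pietraho's theorem is the last assertion of Theorem \ref{thm:main} for $k=2$ and $\mu=\delta_r$. The relation for single squares has a converse.

\begin{proposition}
For $k=2$, Garfinkle's rule is the only height-preserving insertion rule that satisfies the conclusion of Theorem \ref{thm:main} for all partitions and all corners.
\end{proposition}

\begin{proof}
Let $\psi$ be such a rule. Every partition is reached from $\emptyset$ by adding squares. So if $\psi$ and Garfinkle's rule give the same pair for some $\sigma$ over $\emptyset$, they do so over every $\mu$. Taking $n=1$ shows that they agree on colors.

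Suppose inductively that $\psi$ bumps a horizontal domino from row $l$ to row $l+1$ in every partition, for all $l<j$. Let $\sigma$ be the decreasing permutation of $j+1$ letters, all of color $0$. In its diagram over $\mu$, the two rules agree on all cells except possibly the last. That cell bumps the horizontal domino in row $j$ of the rowwise sum $\mu+(2^j)$.

For $\mu=\emptyset$, the addable horizontal dominos lie in rows $1$ and $j+1$, and the first is the image of the color $0$. So the rules agree on $\sigma$ over $\emptyset$, and hence over every $\mu$. Each partition with a removable horizontal domino in row $j$ has the form $\mu+(2^j)$, which completes the induction. Vertical dominos are treated by transposition.
\end{proof}

\subsection{Restriction to Involutions}

Let $\sigma\in H_{k,n}$ be an involution whose paired letters have equal colors. Definition \ref{def:rule} is symmetric in $\lambda$ and $\lambda'$, so $G^I_\mu(\sigma)=(T_\mu,T_\mu)$ for some tableau $T_\mu$. The following extends the answer given in \cite{p:relation} to a question of van Leeuwen \cite{vl:rs}.

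\begin{corollary}
In the setting of Theorem \ref{thm:main}, $T_{\mu'}$ is obtained from $T_\mu$ by moving through the single $i$-cycle of $T_\mu$ that begins at $\beta$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, this cycle does not return to time $0$. It therefore ends at a corner of the shape of $T_\mu$, and the extended cycle $\gamma$ consists of its two copies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgil} C. Bonnaf\'e, M. Geck, L. Iancu and T. Lam, \emph{On domino insertion and Kazhdan-Lusztig cells in type $B_n$}, arXiv:math/0609279.

\bibitem{bs} J. Brundan and C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$}, Represent. Theory 15 (2011), 170--243.

\bibitem{f:schensted} S. Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. 4 (1995), 5--45.

\bibitem{f:knuth} S. Fomin, \emph{Schur operators and Knuth correspondences}, J. Combin. Theory Ser. A 72 (1995), 277--292.

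\bibitem{g1} D. Garfinkle, \emph{On the classification of primitive ideals for complex classical Lie algebras, I}, Compositio Math. 75 (1990), 135--169.

\bibitem{g2} D. Garfinkle, \emph{On the classification of primitive ideals for complex classical Lie algebras, II}, Compositio Math. 81 (1992), 307--336.

\bibitem{kms} M. Kashiwara, T. Miwa and E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995), 787--805.

\bibitem{lam:growth} T. Lam, \emph{Growth diagrams, domino insertion and sign-imbalance}, J. Combin. Theory Ser. A 107 (2004); arXiv:math/0308265.

\bibitem{lam:ribbon} T. Lam, \emph{Ribbon Schur operators}, European J. Combin. 29 (2008); arXiv:math/0409463.

\bibitem{vl:rs} M. A. A. van Leeuwen, \emph{The Robinson-Schensted and Sch\"utzenberger algorithms, an elementary approach}, Electron. J. Combin. 3(2) (1996), R15.

\bibitem{vl:edge} M. A. A. van Leeuwen, \emph{Edge sequences, ribbon tableaux, and an action of affine permutations}, European J. Combin. 20 (1999), 179--195.

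\bibitem{vl:bij} M. A. A. van Leeuwen, \emph{Some bijective correspondences involving domino tableaux}, Electron. J. Combin. 7 (2000), R35.

\bibitem{vl:spin} M. A. A. van Leeuwen, \emph{Spin-preserving Knuth correspondences for ribbon tableaux}, Electron. J. Combin. 12 (2005), R10.

\bibitem{p:relation} T. Pietraho, \emph{A relation for domino Robinson-Schensted algorithms}, arXiv:math/0603654.

\bibitem{p:classes} T. Pietraho, \emph{Equivalence classes in the Weyl groups of type $B_n$}, arXiv:math/0607231.

\bibitem{sw:domino} M. Shimozono and D. E. White, \emph{A color-to-spin domino Schensted algorithm}, Electron. J. Combin. 8 (2001), R21.

\bibitem{sw:ribbon} M. Shimozono and D. E. White, \emph{Color-to-spin ribbon Schensted algorithms}, Discrete Math. 246 (2002), 295--316.

\bibitem{stanton} D. W. Stanton and D. E. White, \emph{A Schensted algorithm for rim hook tableaux}, J. Combin. Theory Ser. A 40 (1985), 211--247.

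\end{thebibliography}
\end{document}
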